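# The spectrum of averaging operators on networks: every radius and every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright and Woess expressed the $L^2$-spectrum of the radius-one averaging operator on a network through the spectrum of the transition operator $P$. We extend their theorem to every real radius and to every $L^p$, $1\le p\le\infty$. On regular graphs our operators are the true ball averages. For integer radii the answer is in closed form. For other radii the ball average is not a function of the Laplacian, and it has infinitely many eigenvalues that do not depend on the graph. We also determine the spectral types and the norm of ball averages, and answer a question of Lenz and Pankrashkin.

## 1. Introduction

### Setting

A *network* is a countable connected simple graph $X$, with at least one edge, carrying conductances $c(xy)=c(yx)>0$ such that $m(x)=\sum_y c(xy)<\infty$. Local finiteness is not assumed. Let $X^0$ be the vertex set and $E$ the set of oriented edges. Put $\ell^p=\ell^p(X^0,m)$ and $Y=\ell^p(E,c)$. For $g\in\ell^p$ and $f\in Y$ define the contractions
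$$og(xy)=g(x),\quad \tau g(xy)=g(y),\quad Rf(xy)=f(yx),\quad Df(x)=\frac1{m(x)}\sum_y c(xy)f(xy).$$
Then $Do=1$, and $P=D\tau$ is the transition operator.

Edges have length one, except in Theorem 5(b). With $Su(t)=u(1-t)$, the $L^p$-space of the metric graph $X^1$ is
$$L^p(X^1)=\{F\in L^p(E\times[0,1],\,c\,dt):RSF=F\}.$$
The averaging operator of Cartwright and Woess is
$$A_1F(xy,t)=\int_0^{1-t}DF(x,s)\,ds+\int_0^tDF(y,s)\,ds.$$
We write $\sigma$ for the spectrum and $\sigma_{\rm pt}$ for the set of eigenvalues, and set $(\sin0)/0=1$.

### Previous results

Cartwright and Woess [CW] proved that, for $p=2$,
$$\sigma(A_1)=\{0\}\cup\{(\sin\omega)/\omega:\ \omega\in\mathbb R,\ \cos\omega\in\sigma(P)\},\tag{1}$$
and they determined the eigenvalues.

The strongest later result that I know is due to Lenz and Pankrashkin [LP]. Let $L$ be the Kirchhoff Laplacian, and assume
$$\sum_y\sqrt{c(xy)}<\infty\quad\text{for all }x.\tag{2}$$
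They proved a d'Alembert formula for $\cos(s\sqrt L)$ and the identity $A_1=\sin\sqrt L/\sqrt L$. From this they deduced versions of (1) for the individual spectral types. They asked whether (2) is needed.

Two other works are related. Saloff-Coste and Woess [SW] studied norms and spectral radii of transition operators, including ball averages, on spaces with a co-compact group action. They found $\|A_1\|$ on the homogeneous tree. Becker, Gregorio and Mugnolo [BGM] developed a convolution calculus and an $L^p$-theory for Schrödinger operators on metric graphs of bounded degree.

### Averaging at radius $r$

Fix real numbers $r>0$ and $q\ge1$, and put $B=(q+1)\tau D-R$. Continue $F\in L^p(X^1)$ beyond the end of each edge by
$$\tilde F(\cdot,n+t)=B^nF(\cdot,t),\qquad n\ge0,\ 0\le t<1.$$
Define $A=A_{r,q}$ by
$$AF(xy,t)=\frac1{V(t)}\int_0^r\big(\tilde F(xy,t+s)+\tilde F(yx,1-t+s)\big)\,ds,$$
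$$V(t)=\int_0^r\big(q^{\lfloor t+s\rfloor}+q^{\lfloor1-t+s\rfloor}\big)\,ds.$$
This family contains three cases of interest.

* **$r=1$.** The terms coming from $-R$ cancel the integrals over the edge itself, and $V=q+1$. So $A_{1,q}=A_1$ on every network, for every $q$.
* **$X$ is $(q+1)$-regular and $c\equiv1$.** Then $Bf(xy)=\sum_{z\sim y,\,z\ne x}f(yz)$. So $AF$ is the mean of $F$ over the ball of radius $r$ in the universal covering tree, and $V$ is the volume of that ball. If the girth exceeds $2r$, this is the mean over the ball in $X^1$ itself.
* **$q=1$.** Then $A=\sin(r\sqrt L)/(r\sqrt L)$ on every network (Theorem 5).

The spectrum of $A$ will be described by two operators on $[0,1]$ that do not depend on the network. Put
$$J_nu(t)=\int_0^1\mathbf 1_{\{0<n+s-t<r\}}\,u(s)\,ds,\qquad M(\lambda)=\begin{pmatrix}(q+1)\lambda&q\\-1&0\end{pmatrix},$$
and let $\iota u=(u,Su)^{T}$ and $\kappa(w,v)^T=w+Sv$. For $\lambda\in\mathbb C$ define
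$$a(\lambda)=\frac1V\sum_{n\ge0}\kappa\,J_nM(\lambda)^n\,\iota,\qquad bu(t)=\frac1{V(t)}\int_{t-r}^{t+r}u^{\rm odd}(s)\,ds,$$
where $u^{\rm odd}$ is the odd $2$-periodic extension of $u$. The sum is finite, so $a$ is a polynomial in $\lambda$. For example, when $r\le1$,
$$a(\lambda)u(t)=bu(t)+\frac{q+1}{V(t)}\int_0^{(t+r-1)_+}\big(\lambda u(s)+u(1-s)\big)\,ds.$$

By Schur's test, $J_n$ is a norm limit of operators with continuous kernels. Hence $a(\lambda)$ and $b$ are compact on every $L^p[0,1]$. Their kernels are bounded, so their spectra do not depend on $p$.

The operator $b$ commutes with $S$. Let $b_\pm$ be its restriction to $\{Su=\pm u\}$. Since
$$V\,b\,(\sin\pi jt)=\frac{2\sin\pi jr}{\pi j}\,\sin\pi jt\qquad(j\ge1),\tag{3}$$
$b$ is self-adjoint on $L^2(V\,dt)$. It vanishes if $r\in\mathbb N$, and it has infinitely many nonzero eigenvalues otherwise.

For $\Lambda\subset\mathbb C$ put
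$$\mathcal S(\Lambda)=\bigcup_{\lambda\in\Lambda}\sigma(a(\lambda)),\qquad \mathcal E=\sigma(b)\cup\bigcap_{\lambda\in\mathbb C}\sigma(a(\lambda)).$$
The set $\mathcal E$ depends only on $r$ and $q$. It contains $0$ and can accumulate only there. Finally, let
$$d_\pm=\tau\pm o:\ \ell^p\to Y_\pm=\{f\in Y:Rf=\pm f\}.$$

### New results

The spectra of $A$ and $P$ are always taken for the same $p$.

**Theorem 1 (all networks, radii and exponents).** Let $1\le p<\infty$.

(a) Suppose each of $d_+,d_-$ is either bijective or not onto. Let $\Phi$ be the union of those sets $\sigma(b_\pm)$ for which $d_\pm$ is not onto. Then
$$\sigma(A)=\mathcal S(\sigma(P))\cup\Phi.$$

(b) In the remaining case $X$ is a tree with $m(X^0)<\infty$. Let $\varepsilon=\pm1$ be its bipartition function, and put $H'=\{g\in\ell^p:\sum mg=\sum m\varepsilon g=0\}$. Let $a_\pm$ be the compression of $a(\pm1)$ to $\{Su=\pm u\}$. Then
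$$\sigma(A)=\mathcal S(\sigma(P|_{H'}))\cup\sigma(a_+)\cup\sigma(a_-).$$

(c) The spectra of $A$ and $P$ for $p=\infty$ equal those for $p=1$. For all $1\le p\le\infty$,
$$\sigma_{\rm pt}(A)\setminus\mathcal E=\mathcal S(\sigma_{\rm pt}(P))\setminus\mathcal E.$$

Define polynomials by $\chi_{-1}=0$, $\chi_0=1$ and $\chi_{n+1}=(q+1)\lambda\chi_n-q\chi_{n-1}$.

**Theorem 2 (closed form).** Suppose $r\in\mathbb N$ or $q=1$, and put, respectively,
$$\phi(\omega)=\frac{\chi_{r-1}(\cos\omega)}{\chi_{r-1}(1)}\cdot\frac{\sin\omega}{\omega}\qquad\text{or}\qquad\phi(\omega)=\frac{\sin r\omega}{r\omega}.$$
Then $\sigma(a(\lambda))=\{0\}\cup\{\phi(\omega):\cos\omega=\lambda\}$ for all $\lambda\in\mathbb C$, and $\mathcal E=\sigma(b)$. For $r\in\mathbb N$, every network and every $1\le p\le\infty$,
$$\sigma(A)=\{0\}\cup\{\phi(\omega):\ \omega\in\mathbb C,\ \cos\omega\in\sigma(P)\}.\tag{4}$$

Formula (1) is the case $r=1$, $p=2$ of (4). For $p\neq2$ the set $\sigma(P)$ need not be real, so complex $\omega$ are needed.

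**Theorem 3 (spectral types).** On every network, $A$ is self-adjoint on $L^2(X^1)$ with the weight $V$. For $\star\in\{\mathrm{ac},\mathrm{sc}\}$,
$$\sigma_\star(A)=\overline{\mathcal S(\sigma_\star(P))\setminus\mathcal E}.$$

**Theorem 4 (ball averages).** Let $X$ be $(q+1)$-regular with $q\ge2$ and $c\equiv1$, and let $r>0$ be arbitrary.

(a) For $1\le p\le\infty$, $\ \sigma(A)=\sigma(b)\cup\mathcal S(\sigma(P))$.

(b) For $p=2$, $\ \sigma_{\rm pt}(A)\setminus\{0\}=\big(\mathcal E\cup\mathcal S(\sigma_{\rm pt}(P))\big)\setminus\{0\}$.

(c) The norm of $A$ on the $V$-weighted $L^2$-space is the largest eigenvalue of $a(\rho)$, where $\rho=\|P\|_{\ell^2}$.

(d) If $r\notin\mathbb N$, then $A$ is not a function of $L$.

For example, on the homogeneous tree $P$ is purely absolutely continuous. So the ball average there never has singular continuous spectrum. It has no nonzero $L^2$-eigenvalue if $r\in\mathbb N$, and infinitely many otherwise.

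Recall that $LF=-F''$. Its domain consists of the $F$ with $F,F',F''\in L^2$ that are continuous at the vertices and satisfy $\sum_yc(xy)F'(xy,0)=0$ for all $x$.

**Theorem 5 (condition (2) is not needed).**

(a) On every network, with $q=1$ and $s\ge0$,
$$\cos(s\sqrt L)F(xy,t)=\tfrac12\big(\tilde F(xy,t+s)+\tilde F(yx,1-t+s)\big),\qquad A_{r,1}=\frac{\sin r\sqrt L}{r\sqrt L}.$$

(b) Let the edges have arbitrary finite lengths $l=l(xy)\ge l_0>0$, and let $0<r\le l_0$. Then $\sin(r\sqrt L)/(r\sqrt L)$ is the Markov operator whose value on $F$ at $(xy,t)$ is
$$\frac1{2r}\int_{|t-r|}^{l-|l-t-r|}F(xy,s)\,ds+\frac1r\int_0^{(r-t)_+}DF(x,s)\,ds+\frac1r\int_0^{(r+t-l)_+}DF(y,s)\,ds.$$

For $q>1$ and $r\notin\mathbb N$, I do not give a closed form for the eigenvalues of $a(\lambda)$, and I do not decide whether $\mathcal E$ can be larger than $\sigma(b)$. The theorems depend on neither point.

Several ingredients are borrowed. The interpolation map $\mathcal I$ and the moment argument in §5 come from [CW]. The matrix $M$ is the usual Ihara–Bass reduction of the non-backtracking operator; see [AFH]. Reducing a norm on the tree to a problem on a compact quotient, as in §6, follows the idea of [SW]. First-order operators on directed metric graphs, used in §7, appear in [C].

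## 2. A factorization

Let $Z=L^p(X^0\times[0,1],\,m\,dt)$. Bounded operators on $L^p[0,1]$ act in the variable $t$, and they commute with $o,\tau,R,D,P$. By definition,
$$VA=(1+RS)\sum_nJ_nB^n\quad\text{on }L^p(X^1).\tag{5}$$

For the natural pairings we have $D=o^*$, $B^*=RBR$ and $J_n^*=SJ_nS$. So on $L^p(X^1)$ the operator (5) equals $\sum_n\big(J_nB^n+(J_nB^n)^*\big)$. Thus $A$ is self-adjoint on $L^2$ with weight $V$. Also, $A$ on $L^{p'}$ is the transpose of $A$ on $L^p$, where $p<\infty$ and $p'$ is the conjugate exponent. The same holds for $P$. Therefore both spectra are unchanged under $p\mapsto p'$.

Define $\mathcal I:Z\to L^p(X^1)$ by
$$\mathcal Iu(xy,t)=u(y,t)+u(x,1-t).$$
It commutes with every operator in $t$ that commutes with $S$, in particular with $V$ and $b$. Substituting $P$ for $\lambda$ in $a(\lambda)$ gives an operator $a(P)$ on $Z$.

**Lemma 6.** For $1\le p\le\infty$ there is a bounded $W:L^p(X^1)\to Z$ with
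$$A=b+\mathcal IW,\qquad a(P)=b+W\mathcal I.\tag{6}$$
In particular, $A\mathcal I=\mathcal Ia(P)$. For $\mu\notin\sigma(b)$, the operator $\mu-A$ is invertible (respectively injective) if and only if $\mu-a(P)$ is.

*Proof.* Put $\Theta(w,v)^T=\tau w+ov$ and $\Delta f=((q+1)Df,0)^T$. Let $\Sigma$ be the $2\times2$ matrix that swaps the coordinates. Direct substitution gives
$$B=-R+\Theta\Delta,\quad M(P)=-\Sigma+\Delta\Theta,\quad R\Theta=\Theta\Sigma,\quad \mathcal I=\Theta\iota,\quad(1+RS)\Theta=\mathcal I\kappa.$$
In particular, $B\Theta=\Theta M(P)$. Let $\Delta_n=\sum_{j=0}^{n-1}(-\Sigma)^j\Delta B^{n-1-j}$. Telescoping gives
$$B^n=(-R)^n+\Theta\Delta_n,\qquad M(P)^n=(-\Sigma)^n+\Delta_n\Theta.$$

Insert these identities in (5) and in the definition of $Va(P)$. We have $RF=SF$ on $L^p(X^1)$ and $\Sigma\iota=\iota S$. So in both cases the first terms contribute
$$\sum_n(J_n+SJ_nS)(-S)^n.$$
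This operator is $Vb$, because $u^{\rm odd}(n+s)=(-S)^nu(s)$ and $(Su)^{\rm odd}(s)=u^{\rm odd}(1-s)$. Hence (6) holds with $W=V^{-1}\kappa\sum_nJ_n\Delta_n$.

For $\mu\notin\sigma(b)$ put $U=(\mu-b)^{-1}W$. Then
$$\mu-A=(\mu-b)(1-\mathcal IU),\qquad \mu-a(P)=(\mu-b)(1-U\mathcal I).\tag{7}$$
The operators $1-\mathcal IU$ and $1-U\mathcal I$ are simultaneously invertible and simultaneously injective. ∎

**Lemma 7.**

(i) Let $p<\infty$, let $H\subset\ell^p$ be a closed $P$-invariant subspace, and put $Z(H)=L^p([0,1];H)$. Then $\sigma(a(P)|_{Z(H)})$ and $\mathcal S(\sigma(P|_H))$ agree outside $\{0\}$.

(ii) For $p\le\infty$, the sets $\sigma_{\rm pt}(a(P))$ and $\mathcal S(\sigma_{\rm pt}(P))$ agree outside $\mathcal E$.

*Proof.* We may assume $H\ne0$. The space $Z(H)$ is the closed span of the functions $g\otimes u$ with $g\in H$, so operators in $t$ preserve it.

Let $\lambda\in\sigma(P|_H)$ and $0\ne\mu\in\sigma(a(\lambda))$. By compactness there are a function $u\ne0$ and a functional $\psi\ne0$ with $a(\lambda)u=\mu u$ and $\psi a(\lambda)=\mu\psi$. Note that $a(P)-a(\lambda)$ is divisible by $P-\lambda$.

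If $P-\lambda$ is not bounded below on $H$, take approximate eigenvectors $g_j$. Then the $g_j\otimes u$ are approximate eigenvectors of $a(P)$ for $\mu$. Likewise, for any $p\le\infty$, an eigenvector $g$ gives an eigenvector $g\otimes u$.

Otherwise $P-\lambda$ is not onto $H$. Applying $\psi$ in the variable $t$ maps $Z(H)$ onto $H$, and maps the range of $\mu-a(P)$ into $(P-\lambda)H$. So $\mu-a(P)$ is not onto. This proves one inclusion in both (i) and (ii).

For the converse inclusions we may assume that $\mu\ne0$ and that $\mu-a(\lambda)$ is invertible for some $\lambda$. By the analytic Fredholm theorem, $(\mu-a(\lambda))^{-1}$ is meromorphic on $\mathbb C$. Its poles are the $\lambda$ with $\mu\in\sigma(a(\lambda))$. Let $f$ be the monic polynomial whose zeros are the poles in $|\lambda|\le2$, with their orders. Then
$$f(\lambda)(\mu-a(\lambda))^{-1}=\sum_jh_j\lambda^j\quad(|\lambda|<2),\qquad\sum_j\|h_j\|<\infty.$$
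Since $\|P\|\le1$, the operator $h=\sum h_jP^j$ is bounded, and
$$h\,(\mu-a(P))=(\mu-a(P))\,h=f(P).$$
If no zero of $f$ lies in $\sigma(P|_H)$, then $f(P)$ is invertible on $Z(H)$, and so is $\mu-a(P)$. If no zero of $f$ is an eigenvalue of $P$, then $f(P)$ is injective on $Z$, and so is $\mu-a(P)$. ∎

## 3. Proof of Theorem 1

Part (c) follows from the duality in §2, Lemma 6 and Lemma 7(ii).

We always have $0\in\sigma(A)$. Indeed, by (5) and the compactness of the $J_n$, the restriction of $A$ to the functions supported on one edge is compact.

**(a)** We first show that $\Phi\subset\sigma(A)$. Let $0\ne\mu\in\sigma(b_\pm)$. Choose a functional $\psi\ne0$ on $L^p[0,1]$ with $\psi b=\mu\psi$ and $\psi S=\pm\psi$. Applied in $t$, it maps $L^p(X^1)$ onto $Y_\pm$. By (6),
$$\psi(\mu-A)F=-\psi\mathcal IWF=-d_\pm\psi WF.$$
So if $d_\pm$ is not onto, neither is $\mu-A$.

Now let $Q$ be the sum of the projections $(1\pm S)/2$ over those signs for which $d_\pm$ is bijective. On $\{Su=\pm u\}$ the map $\mathcal I$ is $d_\pm$, applied pointwise in $t$. So $\mathcal I$ restricts to an isomorphism $\mathcal I_Q:QZ\to QL^p(X^1)$. It follows that (6) remains true with $b$ and $W$ replaced by
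$$b'=b(1-Q),\qquad W'=W+\mathcal I_Q^{-1}Qb.$$
Here $\sigma(b')=\Phi\cup\{0\}$. By (7) for $b'$ and Lemma 7(i), the sets $\sigma(A)$ and $\mathcal S(\sigma(P))$ agree outside $\Phi\cup\{0\}$. Both contain $0$, so (a) follows.

**(b)** If $d_-$ is onto, then $X$ is a tree, because $d_-g$ sums to zero around every cycle. The kernel of $d_-$ consists of the constants in $\ell^p$. The kernel of $d_+$ is nonzero only if $X$ is bipartite and $\varepsilon\in\ell^p$. On a bipartite graph $d_-(\varepsilon g)=(\tau\varepsilon)\,d_+g$, so $d_+$ is onto exactly when $d_-$ is.

Hence, if one of $d_\pm$ is onto but not injective, then $X$ is a tree with $m(X^0)<\infty$. Moreover, $d_-$ and $d_+$ are both onto, with kernels $\mathbb C1$ and $\mathbb C\varepsilon$. So $\mathcal I$ is onto, and
$$\ker\mathcal I=\{1\otimes u:Su=-u\}\oplus\{\varepsilon\otimes u:Su=u\}.$$
Therefore $A$ is similar to the operator induced by $a(P)$ on $Z/\ker\mathcal I$. The decomposition $\ell^p=\mathbb C1\oplus\mathbb C\varepsilon\oplus H'$ is $P$-invariant, with $P1=1$ and $P\varepsilon=-\varepsilon$. So the induced operator is $a_+\oplus a_-\oplus a(P)|_{Z(H')}$. Lemma 7(i) completes the proof. ∎

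## 4. Proof of Theorem 2

Let $\lambda=\cos\omega\ne\pm1$. Put $u_\omega(t)=\sin\omega t$ and
$$\mathbf f=\iota u_\omega=(\sin\omega t,\ \sin\omega(1-t))^T.$$
We claim that $a(\lambda)u_\omega=\phi(\omega)u_\omega$.

If $q=1$, then $M\mathbf f(t)=\mathbf f(t+1)$ and $V=2r$. Hence
$$a(\lambda)u_\omega(t)=\frac1{2r}\int_{t-r}^{t+r}\sin\omega s\,ds=\phi(\omega)u_\omega(t).$$

Now let $r\in\mathbb N$. We have $\mathbf f'(0)=\omega(1,-\lambda)^T$ and $\mathbf f'(1)=\omega(\lambda,-1)^T=M\mathbf f'(0)$. So the function $n+t\mapsto M^n\mathbf f'(t)$ is continuous on $[0,\infty)$, with derivative $-\omega^2M^n\mathbf f(t)$. Integrating over $[t,t+r]$ gives
$$Va(\lambda)u_\omega=\omega^{-2}\kappa(1-M^r)\mathbf f'.$$
By Cayley–Hamilton, $M^r=\chi_{r-1}M-q\chi_{r-2}$. Direct computation gives
$$\kappa\mathbf f'=0,\qquad\kappa M\mathbf f'=-(q+1)\,\omega\sin\omega\;u_\omega,\qquad V=(q+1)\sum_{j=0}^{r-1}q^j=(q+1)\chi_{r-1}(1).$$
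This proves the claim.

Fix $\theta$ with $\cos\theta=\lambda$. Then
$$(S+e^{i\theta})\,u_{\theta+2\pi n}=\sin\theta\;e^{i\theta t}e^{2\pi int}.$$
Since $e^{i\theta}\ne\pm1$, the operator $S+e^{i\theta}$ is invertible. So the eigenfunctions $u_{\theta+2\pi n}$, $n\in\mathbb Z$, form a Riesz basis of $L^2[0,1]$. Hence
$$\sigma(a(\cos\theta))=\{0\}\cup\{\phi(\theta+2\pi n):n\in\mathbb Z\}.$$

Both sides are continuous in $\theta$ for the Hausdorff metric. On the left this holds because the operators are compact. On the right it holds because $\phi(\theta+2\pi n)\to0$ locally uniformly as $|n|\to\infty$. So the formula also holds for $\lambda=\pm1$. As $\phi$ is even, it is the asserted formula.

The entire function $\phi$ takes each value at most countably often, so $\bigcap_\lambda\sigma(a(\lambda))=\{0\}$ and $\mathcal E=\sigma(b)$. For $r\in\mathbb N$ we have $b=0$ by (3). Then (4) follows from Lemmas 6 and 7(i) and from $0\in\sigma(A)$, with duality for $p=\infty$. ∎

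## 5. Proof of Theorem 3

Give $L^2(X^1)$ the inner product $\frac12\sum_{e\in E}c(e)\int_0^1VF\overline G\,dt$. Self-adjointness of $A$ was shown in §2. Expanding the definition of $\mathcal I$ gives
$$\langle\mathcal Iu,\mathcal Iv\rangle=\langle V(1+PS)u,v\rangle_Z.\tag{8}$$

**Step 1: the operators $a(\lambda)$ are self-adjoint.** For $-1<\lambda<1$ use the inner product $\langle u,v\rangle_\lambda=\langle V(1+\lambda S)u,v\rangle$ on $L^2[0,1]$. Since $S\kappa=\kappa S=\kappa\Sigma$ and $\iota=\kappa^*$,
$$V(1+\lambda S)a(\lambda)=\sum_n\kappa J_nC_n\kappa^*,\qquad C_n=(1+\lambda\Sigma)M^n.$$
As $J_n^*=SJ_nS$, taking the adjoint replaces $C_n$ by $\Sigma C_n^T\Sigma$. So it suffices that $\Sigma C_n=(\Sigma+\lambda)M^n$ be symmetric. This is clear for $n=0$. For $n=1$ both off-diagonal entries equal $q\lambda$. The general case follows by Cayley–Hamilton.

**Step 2: spectral measures.** Let $\nu_{\lambda,u}$ be the spectral measure of $a(\lambda)$ at $u$, for this inner product. Let $g\perp\ker(P^2-1)$ have spectral measure $\nu_g$ for $P$, and put $F=\mathcal I(g\otimes u)$. By (8) and $A\mathcal I=\mathcal Ia(P)$,
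$$\langle A^kF,F\rangle=\int\langle a(\lambda)^ku,u\rangle_\lambda\,d\nu_g(\lambda)\qquad(k\ge0).$$
The measures $\nu_{\lambda,u}$ have uniformly bounded supports, and their moments are polynomials in $\lambda$. So they depend weakly continuously on $\lambda$. Comparing moments, the spectral measure of $A$ at $F$ is
$$\nu_F=\int_{(-1,1)}\nu_{\lambda,u}\,d\nu_g(\lambda).\tag{9}$$

Conjugation by $(V(1+\lambda S))^{1/2}$ turns $a(\lambda)$ into a real-analytic family of compact self-adjoint operators on $L^2[0,1]$. By Rellich's theorem, an isolated eigenvalue of finite multiplicity of such a family splits locally into finitely many real-analytic branches [K, VII §3]. Hence the set
$$\{(\lambda,\mu):-1<\lambda<1,\ \mu\in\sigma(a(\lambda))\setminus\mathcal E\}$$
is covered by the graphs of countably many real-analytic eigenvalue branches $\mu_j$, each defined on an interval.

We may take every $\mu_j$ nonconstant. Indeed, by the analytic Fredholm theorem, the value of a constant branch lies in every $\sigma(a(\lambda))$, and hence in $\mathcal E$.

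Under a nonconstant real-analytic function, images and preimages of Lebesgue null sets are null, and preimages of points are countable. So (9) gives the following on $\mathbb R\setminus\mathcal E$. If $\nu_g$ is absolutely continuous, then so is $\nu_F$. If $\nu_g$ is singular continuous, then $\nu_F$ is carried by a null set and has no atoms.

**Step 3: decomposition.** Write $\ell^2=H_{\rm pp}\oplus H_{\rm ac}\oplus H_{\rm sc}$ for the spectral decomposition of $P$, and put $N_\star=\overline{\mathcal IZ(H_\star)}$. By (8),
$$L^2(X^1)=N_0\oplus N_{\rm pp}\oplus N_{\rm ac}\oplus N_{\rm sc},\qquad N_0=(\operatorname{ran}\mathcal I)^\perp.$$
All four spaces reduce both $A$ and $b$.

By (6), $(A-b)N_0\subset N_0\cap\operatorname{ran}\mathcal I=0$. So $A=b$ on $N_0$, which has pure point spectrum. If $Pg=\lambda g$, then $\mathcal I(g\otimes L^2[0,1])$ is closed by (8), and $A$ acts on it as a quotient of the compact operator $a(\lambda)$. So $A$ has pure point spectrum on $N_{\rm pp}$ too.

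Since $\mathcal E$ is countable, Step 2 now shows that the $\star$-subspace of $A$ is $\mathbf 1_{\mathbb R\setminus\mathcal E}(A)N_\star$ for $\star=\mathrm{ac},\mathrm{sc}$. Since $\mathcal E$ is closed,
$$\sigma_\star(A)=\overline{\sigma(A|_{N_\star})\setminus\mathcal E}.$$
By (6) and continuity, $WN_\star\subset Z(H_\star)$. So (7) restricts to the spaces $N_\star$ and $Z(H_\star)$. Lemma 7(i) then gives $\sigma(A|_{N_\star})\setminus\mathcal E=\mathcal S(\sigma_\star(P))\setminus\mathcal E$. ∎

## 6. Proof of Theorem 4

We first show that for each sign there is a nonzero *flow*: a function $f\in\ell^2(E)$ with $Rf=\pm f$ and $Df=0$.

Suppose some finite subgraph has more edges than vertices. For $f$ supported on it there are more unknowns than equations, so a flow exists.

Otherwise $X$ is infinite and has at most one cycle. Then some vertex has two outgoing edges leading into disjoint rooted $q$-ary trees. Give these edges the values $1$ and $-1$. Continue outwards by $f(yx)=\pm f(xy)$ and $f(yz)=-f(yx)/q$, where $x$ is the parent and $z$ a child of $y$. Put $f=0$ elsewhere. Then $Df=0$, and $f\in\ell^2$ because $\sum q^nq^{-2n}<\infty$.

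**(a)** For $p\le2$ the flow lies in $\ell^{p'}(E)$ and annihilates the range of $d_\pm$. So neither $d_+$ nor $d_-$ is onto, and Theorem 1(a) applies with $\Phi=\sigma(b)$. For $p>2$ use duality.

**(b)** By Theorem 1(c), it remains to show that each nonzero $\mu\in\mathcal E$ is an eigenvalue of $A$.

Suppose $b_\pm u=\mu u$ with $u\neq0$, and take a flow $f$ of the same sign. Then $B^nf=(-R)^nf$. The computation in Lemma 6 gives $A(f\otimes u)=f\otimes bu=\mu\, f\otimes u$.

Suppose instead that $\mu\in\sigma(a(\lambda))$ for all $\lambda$. The space $\ker(P^2-1)=\ker d_+\oplus\ker d_-$ has dimension at most two, and $X$ has at least four vertices. Choose $g\ne0$ orthogonal to this space, and fix a countable dense subset of $L^2[0,1]$. For each $\lambda\in(-1,1)$, some $u$ in this subset has $\nu_{\lambda,u}(\{\mu\})>0$. So a single $u$ works for a set of $\lambda$ of positive $\nu_g$-measure. Then $\nu_F(\{\mu\})>0$ by (9).

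**(c)** We use two standard facts: $\rho\in\sigma(P)$, and a connected locally finite graph carries a function $g>0$, not necessarily in $\ell^2$, with $Pg=\rho g$ (see [W]).

Let $\gamma=\inf_{xy\in E}g(y)/g(x)$. It is positive, because $(q+1)\rho\, g(y)\ge g(x)$. Bounding the other $q$ neighbours of $y$ as well gives
$$(q+1)\rho\,g(y)\ge g(x)+q\gamma\, g(y),$$
and therefore $q\gamma+\gamma^{-1}\le(q+1)\rho$. So the equation $q\beta+\beta^{-1}=(q+1)\rho$ has positive roots, and the smaller root satisfies $\beta\le\gamma$ and $\beta\le q^{-1/2}<1$. Thus
$$\beta\le g(y)/g(x)\le\beta^{-1}\qquad(xy\in E).\tag{10}$$

On a locally finite graph the identity $A\mathcal I=\mathcal Ia(P)$ involves only finite sums, so it holds without summability assumptions. We apply it first on the homogeneous tree.

Let $h$ be a height function on the tree: each vertex has one neighbour at height $h-1$ and $q$ neighbours at height $h+1$. Then $P\beta^h=\rho\beta^h$. On an edge $xy$ with $h(y)=h(x)+1$,
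$$\mathcal I(\beta^h\otimes u)(xy,\cdot)=\beta^{h(x)}(S+\beta)u.$$
Since $A$ is a ball average, it follows that the compact operator $(S+\beta)a(\rho)(S+\beta)^{-1}$ has a nonnegative kernel. This kernel is at least $1/\max V$ on $\{|s-t|<r\}$, so some power of the operator has a strictly positive kernel. By the Perron–Jentzsch theorem, the operator has an eigenfunction $w>0$ with eigenvalue $\mu_0>0$.

Put $u=(S+\beta)^{-1}w$. Then $a(\rho)u=\mu_0u$, and
$$(S+\beta)u=w>0,\qquad(S+\beta^{-1})u=\beta^{-1}Sw>0.$$
Return to $X$ and let $F=\mathcal I(g\otimes u)$. By (10) and convexity,
$$F(xy,\cdot)=g(x)\big(S+g(y)/g(x)\big)u>0.$$
Also $AF=\mu_0F$. Schur's test gives $\|A\|\le\mu_0$. By (a), $\sigma(a(\rho))\subset\sigma(A)$. Hence $\mu_0=\|A\|$, and $\mu_0$ is the largest eigenvalue of $a(\rho)$.

**(d)** Suppose $A$ is a function of $L$. Then $A$ is normal on the unweighted $L^2$-space and has real spectrum, so it is self-adjoint there. Since $VA$ is also self-adjoint there, $A$ commutes with $V$. The kernel of $A$ is positive near the diagonal, so $V$ is constant. But for $r\notin\mathbb N$ and small $t>0$ we have $V'(t)=q^{\lfloor r\rfloor}-q^{\lfloor r\rfloor+1}\ne0$. ∎

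## 7. Proof of Theorem 5

We work with general lengths $l\ge l_0$ and with $q=1$. Put $\Pi=oD$. It is the orthogonal projection of $Y$ onto the functions that depend only on the initial vertex. So $B=R(2\Pi-1)$ is unitary, and $BRB=R$.

**A unitary group.** Let $\mathcal H=\bigoplus_{e\in E}L^2([0,l(e)],c(e)\,dt)$. Extend $f\in\mathcal H$ by $\tilde f(e,l(e)+t)=(Bf(\cdot,t))(e)$ for $0<t<l_0$. For $0\le s\le l_0$ put
$$T_sf(e,t)=\tilde f(e,t+s).$$
This operator applies $B$ to the initial segments of length $s$, moves them to the ends of the edges, and translates the rest. So it is unitary. Moreover, $T_sT_{s'}=T_{s+s'}$ for $s+s'\le l_0$, and $T_s\to1$ strongly as $s\to0$. Hence $T_s$ extends to a unitary group $e^{sG}$, with $G$ skew-adjoint.

**Its generator.** If $f,f'\in\mathcal H$, the boundary values $f(0)$ and $f(l)$ lie in $Y$, by the Sobolev inequality on intervals of length $l_0$. We claim that $G=d/dt$ with domain
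$$\mathcal D=\{f:\ f,f'\in\mathcal H,\ f(l)=Bf(0)\}.$$

For $f\in\mathcal D$, the extension $\tilde f$ is $H^1$ on each extended edge, with finite total $H^1$-norm. So $(T_sf-f)/s\to f'$, and $G$ extends $d/dt$ on $\mathcal D$.

Conversely, let $f\in\operatorname{dom}G$. Then $\langle Gf,h\rangle=-\langle f,h'\rangle$ for all $h\in\mathcal D$. Test functions supported inside one edge give $f'=Gf\in\mathcal H$. Integration by parts then gives $\langle f(l),Bh(0)\rangle=\langle f(0),h(0)\rangle$. Since $h(0)\in Y$ is arbitrary, $f(l)=Bf(0)$. This proves the claim.

**Identification with $L$.** The flip $\mathcal Rf(xy,t)=f(yx,l-t)$ preserves $\mathcal D$, because $BRB=R$, and it anticommutes with $G$. So $L^2(X^1)=\ker(1-\mathcal R)$ reduces $G^2$.

Let $F\in L^2(X^1)$ have $F',F''\in\mathcal H$. Then $F(l)=RF(0)$ and $F'(l)=-RF'(0)$. Therefore
$$F\in\mathcal D\iff\Pi F(0)=F(0),\qquad F'\in\mathcal D\iff\Pi F'(0)=0.$$
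These are the continuity condition and the Kirchhoff condition. So $L$ is exactly the restriction of $-G^2$ to $L^2(X^1)$. By the spectral theorem,
$$\cos(s\sqrt L)F=\tfrac12(T_s+T_{-s})F=\tfrac12(1+\mathcal R)T_sF.$$

For unit lengths, $T_sF(e,t)=\tilde F(e,t+s)$ for all $s\ge0$, which gives the first formula in (a). Averaging over $0\le s\le r$ gives the second.

For general lengths and $r\le l_0$, take the same average and insert $B=2\tau D-R$. The part $2\tau D$ gives the last two integrals in (b). The remaining terms give $\frac1{2r}$ times the integral over $[t-r,t+r]$ of $F(xy,\cdot)$, extended by odd reflection at both endpoints. This is the first integral in (b). Its limits are correctly ordered, since
$$|t-r|+|l-t-r|=\max(|l-2r|,|2t-l|)\le l.$$
So the kernel is nonnegative, and the masses of the three terms add up to one. ∎
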